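\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\h}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\meff}{m_{\rm eff}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Divergence of binding energy and effective mass]{Ultraviolet divergence of the binding energy and the effective mass of an electron with spin in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Pauli-Fierz electron with spin $\frac12$, bare mass $m$ and ultraviolet cutoff $\Lambda$, at an arbitrary fixed value of the fine structure constant. We prove that the binding energy of hydrogen is at least of order $m(\Lambda/m)^\gamma$ with some $\gamma>0$, and that the inverse effective mass is at most of the reciprocal order. The model therefore needs an infinite mass renormalization, by a power of the cutoff at least.
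\end{abstract}

\maketitle

\section{Introduction.}

The Pauli-Fierz Hamiltonian contains a bare mass $m$ and an ultraviolet cutoff $\Lambda$. Mass renormalization consists in choosing $m=m(\Lambda)$ so that a measurable quantity keeps its value as $\Lambda\to\infty$. The two usual choices of this quantity lead to two questions, both at a fixed value of the fine structure constant $\alpha$:
\begin{enumerate}
\item Does the binding energy of hydrogen tend to infinity with $\Lambda$ when $m$ is held fixed, so that the bare mass has to be sent to zero?
\item Does the effective mass, defined by the curvature of the energy-momentum relation, diverge as well? If so, is the divergence logarithmic, as in first order perturbation theory, or at least a power of $\Lambda$?
\end{enumerate}
We answer both questions for the electron with spin: the divergence occurs for every $\alpha>0$, and it is at least a power.

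The physical reason to expect a divergence is that a moving charge has to carry its electric field along, and that every length scale between $1/\Lambda$ and $1/m$ adds to the inertia of this field. The difficulty is that the self-energy is far larger than the energy differences in question, and that very little is known about the dressed electron for large $\Lambda$.

Renormalization by means of the binding energy was proposed by E.~Lieb and M.~Loss \cite{LL2}. They proved upper bounds on the binding energy, which limit the amount of renormalization that can be needed. Question 2 was posed by F.~Hiroshima and H.~Spohn \cite{HS} without spin, and by F.~Hiroshima and K.~R.~Ito \cite{HI} with spin. With spin, the coefficient of $\alpha$ in $\meff/m$ grows like $\log(\Lambda/m)$, while that of $\alpha^2$ behaves like $-(\Lambda/m)^2$ \cite{HaS,HI}. Perturbation theory thus gives no answer at fixed $\alpha$. The bounds of T.~Chen \cite{Ch} concern small $\alpha$ at a fixed cutoff.

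For the spinless model, Question 2 was recently answered by S.~Futakuchi \cite{F2}, who proved $\meff/m\ge(\Lambda/m)^{8/7-\varepsilon}$ for large $\Lambda/m$. His proof uses the diamagnetic inequality and the sharp $\Lambda^{12/7}$ asymptotics of the self-energy \cite{F1}, which show that the particle sits in a bubble where the fluctuations of the field are suppressed. Spin and external potentials are left open there. The bubble picture does not carry over to the Pauli operator, which has zero modes and a self-energy of order $\Lambda^{3/2}$ at most \cite{LL1,LL2}.

Non-perturbative lower bounds on the binding energy start with M.~Griesemer, E.~Lieb and M.~Loss \cite{GLL}, who showed that it is not smaller than its value without the field. T.~Chen, V.~Vougalter and S.~Vugalter \cite{CVV} obtained a strict increase. Their idea is to multiply the state of the free dressed electron by an envelope $f(x)$, and to add a correction proportional to $\nabla f$ which cancels a part of the kinetic energy of $f$. The self-energy then never has to be computed. M.~K\"onenberg and O.~Matte \cite{KM} used minimizing sequences in place of a ground state and proved the strict increase for all $\alpha$ and $\Lambda$. To our knowledge, no lower bound that grows with $\Lambda$ was known for the electron with spin, for either of the two quantities.

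We use the idea of \cite{CVV} to cancel almost all of the kinetic energy of the envelope. Our trial function is
\[
f(X)\Psi=f(x)\Psi+\nabla f(x)\cdot(X-x)\Psi+\dots,
\]
where $\Psi$ almost minimizes the self-energy and $X$ is a corrected position of the electron, which depends on the field. A corrected position also occurs in \cite{F2}, as the centre of the bubble; see \cite{LS} for an earlier trial state argument for the polaron. Ours is a function of the \emph{electric} field. When the electron is moved along a curve, it leaves a string of electric flux on that curve. We show that the string can be seen against the vacuum fluctuations unless the curve is very much longer than the distance between its ends. This makes it possible to construct $X$. The only property of $\Psi$ that we need is that its field energy is smaller than $\Lambda^2/m$ by a power.

\section{Definitions and main theorems.}

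We set $\hbar=c=1$. On $L^2(\R^3;\mathbb C^2)\otimes\mathcal F$, where $\mathcal F$ is the photon Fock space, let $H=T+V(x)$ with
\begin{equation}
T=\frac1{2m}\Big[(p+\sqrt\alpha A(x))^2+g\sqrt\alpha\,\sigma\cdot B(x)\Big]+H_f .
\end{equation}
Here $p=-i\nabla_x$, $B=\curl A$, $\sigma$ is the vector of Pauli matrices, and
\begin{gather*}
A(x)=\sum_{\lambda=1,2}\int\frac{\chi(|k|/\Lambda)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k)
\big[a_\lambda(k)e^{ikx}+a^*_\lambda(k)e^{-ikx}\big]\,dk,\\
H_f=\sum_{\lambda=1,2}\int|k|\,a_\lambda^*(k)a_\lambda(k)\,dk .
\end{gather*}
The case of interest is $g=1$, but the proofs also cover $g=0$. The function $\chi$ is measurable, $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $(1,\infty)$. Sharp and smooth cutoffs are both allowed, and there is no infrared cutoff. The potential is real and belongs to $L^{3/2}+L^\infty$. The operators $T$ and $H$ are defined by their closed quadratic forms on $\mathcal Q=D(|p|)\cap D(H_f^{1/2})$. For $g=1$ the square bracket equals $[\sigma\cdot(p+\sqrt\alpha A)]^2$, so that $T\ge H_f$ in both cases.

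Writing $s(\cdot)$ for the spectrum, we define the self-energy, the ground state energy and the binding energy by
\[
E_0=\inf s(T),\qquad E_1=\inf s(H),\qquad \Delta_E=E_0-E_1 .
\]
The operator $T$ commutes with the total momentum $P_{tot}=p+P_f$, where $P_f$ is the momentum of the photons. It is the direct integral of the operators
\[
T_P=\frac1{2m}\Big[(P-P_f+\sqrt\alpha A(0))^2+g\sqrt\alpha\,\sigma\cdot B(0)\Big]+H_f .
\]
The function $E(P)=\inf s(T_P)$ is rotation invariant. It satisfies the standard inequality
\begin{equation}\label{lip}
E(P)\le E(P')+|P-P'| ,
\end{equation}
which one obtains by adding, to a trial state for $T_{P'}$, one photon whose momentum distribution shrinks to the point $P-P'$. In particular $E$ is continuous and $E_0=\inf_PE(P)$. As in \cite{F2}, we define the effective mass without assuming differentiability:
\[
\frac1{\meff}=\limsup_{P\to0}\frac{2\,(E(P)-E(0))}{|P|^2}.
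\]

For every $\alpha>0$ there are constants $c_\alpha>0$ and $\gamma\in(0,1)$, depending only on $\alpha$, such that the following two theorems hold for all $m,\Lambda>0$ with
\begin{equation}\label{M}
M=c_\alpha\,m\,(\Lambda/m)^\gamma .
\end{equation}

\begin{thm}
(Divergence of the binding energy) For every real $f\in H^1(\R^3)$ with $\|f\|=1$,
\begin{equation}\label{th1}
\Delta_E\ge-\frac1{2M}\|\nabla f\|^2-\sup_{|z|\le1/M}\int V(x+z)f(x)^2\,dx .
\end{equation}
In particular, for $V(x)=-Z\alpha/|x|$ with $0<Z\alpha\le1$,
\begin{equation}\label{hyd}
\Delta_E\ge\tfrac18(Z\alpha)^2M .
\end{equation}
\end{thm}

\begin{thm}
(Divergence of the effective mass) Assume that $|P|\le\Lambda$ or that $E(P)=E_0$. Then
\begin{equation}\label{th2}
E(P+q)+E(P-q)-2E(P)\le\frac{|q|^2}M\qquad\text{for all }q\in\R^3 .
\end{equation}
If $E$ is differentiable at $P$, then also
\begin{equation}\label{vel}
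E(P)-E_0\ge\tfrac12M\,|\nabla E(P)|^2 .
\end{equation}
In particular, $E(q)\le E(0)+|q|^2/(2M)$ for all $q$, and $1/\meff\le1/M$.
\end{thm}

\noindent{\em Remark.} 1. We do not assume that $T_0$ has a ground state, and we neither use nor prove that $E(0)=E_0$. Theorem 2 says that $\meff\ge M$ whenever the effective mass is positive. Independently of this sign, (\ref{vel}) says that a group velocity $v$ costs the energy $\frac12Mv^2$ at least, and (\ref{th2}) gives $0\le E(P+q)-E_0\le|q|^2/M$ around every minimum point $P$.

2. The proof gives $\gamma\ge c\min\{1,\alpha^4\}$ with a very small absolute constant $c>0$. We do not determine the true exponent. In particular we do not decide whether, with spin, it is smaller than $1$, which is the other half of the scenario $\meff/m\sim(\Lambda/m)^\gamma$, $0<\gamma<1$, of \cite{HS,HI}. For $g=0$ and a sharp cutoff, the bound on $\meff$ in \cite{F2} is stronger than ours.

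\begin{cor}
Fix $\alpha>0$.
\begin{enumerate}
\item[i)] Let $m(\Lambda)>0$ be chosen so that, as $\Lambda\to\infty$, either the binding energy in a fixed Coulomb potential as in (\ref{hyd}) stays bounded, or $\meff$ stays positive and bounded. Then $m(\Lambda)=O(\Lambda^{-\gamma/(1-\gamma)})$.
\item[ii)] For fixed $m$ and $V$, $\lim_{\Lambda\to\infty}\Delta_E=-\operatorname{ess\,inf}V$.
\item[iii)] Fix $m$, and let $V=\beta V_0$, where $V_0<0$ on a set of positive measure. There is a $C$ such that, for all large $\Lambda$, the binding condition $\Delta_E>0$ of \cite{GLL} holds whenever $\beta\ge C\Lambda^{-\gamma}$.
\end{enumerate}
\end{cor}

Indeed, in i) the two theorems show that $M$ stays bounded. For ii) and iii) one lets $M\to\infty$ in (\ref{th1}) with $f$ fixed; in ii) one then optimizes over $f$ and uses the trivial bound $\Delta_E\le-\operatorname{ess\,inf}V$.

\section{Proof of Theorem 1.}

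The statements are invariant under scaling, so from now on $\Lambda=1$. The letters $C,c$ denote positive absolute constants, and $C_\alpha$ may depend on $\alpha$.

Let $\h$ be the real Hilbert space of divergence free fields in $L^2(\R^3;\R^3)$, let $P^\perp$ be the projection onto $\h$, and let $\omega=\sqrt{-\Delta}$. Then $\mathcal F$ is the Fock space over the complexification of $\h$, and $A_j(x)=a(h_{j,x})+a^*(h_{j,x})$, where $h_{j,x}\in\h$ is given by
\begin{equation}\label{h}
(h_{j,x},v)=\sqrt{2\pi}\,\big(\chi(\omega)\omega^{-1/2}v\big)_j(x),\qquad v\in\h .
\end{equation}
We need a rough upper bound on the self-energy. It is due to Lieb and Loss \cite{LL1}; we include a proof for our class of cutoffs.

\begin{lem}\label{self}
If $m\le1$ and $|P|\le1$, then $E_0\le E(P)\le C_\alpha m^{-5/7}$.
\end{lem}

\begin{proof}
Let $d=m^{-1/7}$ and $f(x)=d^{-3/2}f_1(x/d)$, with a fixed real normalized $f_1\in C_0^\infty$. Consider products of $f$, a constant spinor and a normalized photon state $\Phi$. Reversing the spinor if necessary, we can assume that the term $\sigma\cdot B$ has a nonpositive expectation. Since $f$ is real, the energy is then at most
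\[
\frac{\|\nabla f\|^2}{2m}+\Big(\Big[H_f+\frac\alpha{2m}\sum_is_i^2\big(a(u_i)+a^*(u_i)\big)^2\Big]\Phi,\Phi\Big).
\]
Here $s_i>0$ are the singular values of $\sqrt{2\pi}f\chi(\omega)\omega^{-1/2}$ on $\h$, and $u_i$ are the corresponding orthonormal vectors. The $u_i$ contain only momenta $|k|\le1$, so $H_f$ is bounded by the number operator on states built from them. The ground state energy of $a^*a+t(a+a^*)^2$ is $\frac12(\sqrt{1+4t}-1)\le\sqrt t$. Hence the infimum of the second term over $\Phi$ is at most $(\alpha/2m)^{1/2}\sum_is_i$.

By the Birman-Solomyak inequality \cite[Theorem 4.5]{S}, the trace norm of $f_1(x)f_2(p)$ is at most $C\|f_1\|_{2;1}\|f_2\|_{2;1}$, where $\|\cdot\|_{2;1}$ is the sum of the $L^2$ norms over the unit lattice cubes. With $f_2(k)=\chi(|k|/d)(d/|k|)^{1/2}$ we have $\|f_2\|_{2;1}\le Cd^3$, and by scaling $\sum_is_i\le Cd^{3/2}$. We obtain a state in which $\langle T\rangle\le C_\alpha m^{-5/7}$ and
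\[
\langle|P_{tot}|\rangle\le\|\nabla f\|+\langle H_f\rangle\le C_\alpha m^{-5/7}.
\]
It remains to average (\ref{lip}) over the distribution of $P'=P_{tot}$ in this state.
\end{proof}

Next we diagonalize the electric field. The operators $\xi(v)=i(a(v)-a^*(v))$, $v\in\h$, commute, and in the vacuum they are centred Gaussian variables of variance $\|v\|^2$. For a real Schwartz vector field $w$ put
\begin{equation}\label{field}
\cE(w)=\xi(v_w),\qquad v_w=(8\pi\alpha)^{-1/2}\omega^{1/2}P^\perp w .
\end{equation}
Up to a sign, $\cE$ is the transverse electric field in units of the total flux of the electron. We identify $\mathcal F$ with $L^2(\mathcal S',\mathbb P)$, where $\mathbb P$ is the vacuum law of $\cE$ on the space $\mathcal S'$ of tempered distributions, and we write $\EE$ for the corresponding expectation. For $u\in\h$, let $\cE+\iota u$ be the distribution $w\mapsto\cE(w)+(u,v_w)$. Let $\nabla_\cE$ be the $\h$-valued gradient with respect to these shifts. Then $ia(u)=(u,\nabla_\cE)$, the number operator is $N_f=\nabla_\cE^*\nabla_\cE$, and $\|H_f^{1/2}\Psi\|=\|\omega^{1/2}\nabla_\cE\Psi\|$. Therefore
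\begin{equation}\label{form}
(T\Psi,\Psi)=\frac1{2m}\|\cL\Psi\|^2,\qquad
\cL\Psi=\big(\sigma\cdot(p+\sqrt\alpha A)\Psi,\ \sqrt{2m}\,\omega^{1/2}\nabla_\cE\Psi\big).
\end{equation}
For $g=0$ one omits ``$\sigma\cdot$'' here and below.

We call a Borel function $X$ on $\R^3\times\mathcal S'$ Lipschitz if
\[
|X(x+y,\cE+\iota u)-X(x,\cE)|\le{\rm const}\,(|y|+\|u\|).
\]
By the Gaussian version of Rademacher's theorem (\cite{ES}, \cite[Section 5.11]{B}), such a function has bounded Sobolev derivatives $\nabla_xX$, $\nabla_\cE X$, and these give its derivative in any fixed direction $(y,u)$ almost everywhere. Suppose that $X$ is real and that $\omega^{1/2}\nabla_\cE X$ is bounded as well. Then $[\cL,X]$ is multiplication by $(-i\sigma\cdot\mathcal DX,\sqrt{2m}\,\omega^{1/2}\nabla_\cE X)$, where
\[
\mathcal D_jX=\partial_{x_j}X+2\sqrt\alpha\,(h_{j,x},\nabla_\cE X).
\]
Since $(\sigma\cdot y)^2=|y|^2$ for $y\in\R^3$, we have pointwise
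\begin{equation}\label{gamma}
|[\cL,X]\Psi|^2=\Gamma(X)|\Psi|^2,\qquad\Gamma(X)=|\mathcal DX|^2+2m\|\omega^{1/2}\nabla_\cE X\|^2 .
\end{equation}
The spin has dropped out of this formula. Bounded $C^1$ functions, with bounded derivatives, of finitely many such $X$ map $\mathcal Q$ into itself, and $\cL$ obeys the product and chain rules on these products.

The next lemma is a nonlinear form of the usual bound of a field operator by $H_f^{1/2}$. Its proof is the standard Gaussian integration by parts.

\begin{lem}\label{fluct}
Let $v_1,v_2,\ldots\in\h$ satisfy $\|v_i\|\le\kappa$ and $\|\omega^{-1/2}v_i\|\le\kappa$. Let $S=\sup_i|\xi(v_i)|$ and assume $\EE S<\infty$. Then
\[
\|(S-\EE S)\Psi\|^2\le4\kappa^2\|(H_f+1)^{1/2}\Psi\|^2 .
\]
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that there are finitely many $v_i$, that the maximum is replaced by a mollification of it, and that $\Psi$ is a polynomial in variables $\xi(u)$ with $u\in D(\omega)$. Then $\nabla_\cE S$ takes values in the convex hull of the $\pm v_i$. Put $S_0=S-\EE S$ and $Y=\int_0^\infty e^{-tN_f}S_0\,dt$, so that $N_fY=S_0$. Since $e^{-tN_f}$ is a Markov semigroup, $\nabla_\cE Y=\int_0^\infty e^{-t}e^{-tN_f}\nabla_\cE S\,dt$ takes values in the same convex hull. Hence
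\[
\|S_0\Psi\|^2=\EE\big(\nabla_\cE Y,\nabla_\cE(S_0|\Psi|^2)\big)
\le\kappa^2\|\Psi\|^2+2\kappa\|S_0\Psi\|\,\|H_f^{1/2}\Psi\| ,
\]
which implies the claim.
\end{proof}

The following geometric fact will allow us to detect the string of flux. It is proved in the Appendix.

\begin{lem}\label{geo}
There are absolute constants $R_0,K_0,C$ with the following property. Let $R\ge R_0$, $K\ge K_0$ and $D\ge K^{40n}$ be powers of $2$, where $n=R^3$. To all pairs $r,\mu$ of powers of $2$ with
\begin{equation}\label{range}
K^4\le r\le K^{4n},\qquad K^{-2}D\le\mu\le KD,
\end{equation}
one can assign finite sets $\cW_{r,\mu}\subset C_0^\infty(\R^3;\R^3)$ such that
\begin{enumerate}
\item[i)] $\displaystyle\log\#\cW_{r,\mu}\le C\,\frac{\log R}R\,\frac\mu r$;
\item[ii)] every $w\in\cW_{r,\mu}$ satisfies $|w|\le1$, $|\nabla w|\le C/r$ and $|\supp w|\le C\mu r^2$;
\item[iii)] if $\cC$ is a polygonal curve in $\{|x|\le D\}$ of length at most $KD$, which leads from $0$ to the sphere $|x|=D$, then $\int_\cC w\cdot dx\ge\mu$ for some $r,\mu$ and some $w\in\cW_{r,\mu}$.
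\end{enumerate}
\end{lem}

We can now construct the corrected position. Let $\tau_y$ denote translation by $y$.

\begin{lem}\label{pos}
There are $\gamma\in(0,\frac1{100})$ and $m_0\in(0,1)$, depending only on $\alpha$, such that the following holds for $m\le m_0$. There is a bounded function $\rho$ on $\R^3\times\mathcal S'$ with
\begin{equation}\label{rho}
\|\rho\Psi\|^2\le\tfrac13m^\gamma\qquad\text{whenever}\quad\|\Psi\|=1,\quad\|H_f^{1/2}\Psi\|^2\le m^{-3/4},
\end{equation}
and for every unit vector $e\in\R^3$ there is a real Lipschitz function $X_e$ with
\begin{equation}\label{X}
\begin{gathered}
|X_e-e\cdot x|\le m^{-6/7},\qquad\Gamma(X_e)\le\rho^2,\\
X_e(x+y,\tau_y\cE)=X_e(x,\cE)+e\cdot y .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The number $R$ will be fixed below, depending only on $\alpha$. Put $n=R^3$ and $\gamma=1/(100n)$. Let $K$ and $D$ be the largest powers of $2$ with $K\le m^{-\gamma}$ and $D\le m^{-6/7}$. Throughout the proof $m$ is small, depending on $\alpha$. Then $K$ is large, $D\ge K^{40n}$ and $mD\le K^{-5n}$. All pairs in (\ref{range}) satisfy $\mu/r\ge D^{1/2}$.

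Fix a real Schwartz function $\zeta$ with $\int\zeta=1$, whose Fourier transform is supported in $|k|\le\frac12$. For $w\in\cW_{r,\mu}$ let $w_y=\mu^{-1}\tau_y(\zeta*w)$. Part ii) of Lemma \ref{geo} gives $\|w\|^2\le C\mu r^2$ and $\|\nabla w\|^2\le C\mu$. So the vector $v=v_{w_y}$ of (\ref{field}) satisfies
\begin{equation}\label{norms}
\|\omega^{-1/2}v\|^2\le\frac{Cr^2}{\alpha\mu},\qquad\|(1+\omega)^{1/2}v\|^2\le\frac{Cr}{\alpha\mu}.
\end{equation}
Define
\[
S(x,\cE)=\max_{r,\mu}\ \max_{w\in\cW_{r,\mu}}\ \sup_{|y-x|\le D}|\cE(w_y)| .
\]

We first show that $S$ is small in the vacuum. The function $y\mapsto\cE(w_y)$ contains only momenta $|k|\le\frac12$, so it is reproduced by convolution with a fixed Schwartz function. Thus $|\cE(w_y)|\le C\int(1+|y-z|)^{-4}|\cE(w_z)|\,dz$. By Jensen's inequality and (\ref{norms}),
\[
\EE\sup_{|y-x|\le D}\exp\Big(c\alpha\frac\mu r\,\cE(w_y)^2\Big)\le C\int\sup_{|y-x|\le D}(1+|y-z|)^{-4}\,dz\le CD^3 .
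\]
With part i) of Lemma \ref{geo} this yields
\[
\mathbb P(S>t)\le CD^3\sum_{r,\mu}\exp\Big[\Big(C\frac{\log R}R-c\alpha t^2\Big)\frac\mu r\Big].
\]
We fix $R\ge R_0$ so large that the inner bracket is at most $-\frac12c\alpha t^2$ for $t\ge\frac1{20}$. This is possible with $R\le C\max\{1,\alpha^{-4/3}\}$, which gives the bound on $\gamma$ in Remark 2. There are fewer than $D$ pairs $r,\mu$, so $\mathbb P(S>t)\le CD^4\exp(-\frac12c\alpha t^2D^{1/2})$ for these $t$. Therefore
\begin{equation}\label{mean}
\EE S\le\tfrac1{16}.
\end{equation}
This expectation does not depend on $x$. We set
\[
\rho=K^{-1}+24K^3\min\{1,|S-\EE S|\}.
\]
Lemma \ref{fluct} applies for each $x$, with $\kappa^2=C_\alpha K^{8n+2}/D$. For $\Psi$ as in (\ref{rho}) we get
\[
\|\rho\Psi\|^2\le2K^{-2}+K^{9n}D^{-1}m^{-3/4}\le8m^{2\gamma}+2m^{\frac67-\frac34-\frac9{100}}\le\tfrac13m^\gamma .
\]
This proves (\ref{rho}).

A \emph{path} from $(x,\cE)$ is a map $t\mapsto(x(t),\cE_t)$ with $\cE_t=\cE+\iota u(t)$, where $(x(t),u(t))$ is continuous and piecewise linear in $\R^3\times\h$ and starts at $(x,0)$. We give it the line element
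\[
\dot s^2=|\dot x|^2+\frac1{2m}\|(1+\omega)^{-1/2}b\|^2,\qquad b=\dot u-2\sqrt\alpha\sum_j\dot x_j\,h_{j,x(t)} .
\]
We claim that a path which is stopped when $|x(t)-x|$ first reaches $D$ satisfies
\begin{equation}\label{claim}
\int\rho\,ds\ge D .
\end{equation}
This is clear if $\int ds\ge KD$. Otherwise Lemma \ref{geo} applies to the curve $x(t)-x$ and provides $r,\mu$ and $w$. Since $|\zeta*w-w|\le C/r$, we have
\begin{equation}\label{signal}
\int w_x(x(t))\cdot\dot x(t)\,dt\ge1-\frac{CKD}{r\mu}\ge1-\frac CK\ge\frac{15}{16}.
\end{equation}
Write $w_x=P^\perp w_x+\nabla\vartheta$ with $\vartheta=\Delta^{-1}\operatorname{div}w_x$. The kernel of $\Delta^{-1}\operatorname{div}$ is bounded by the inverse square of the distance, so
\[
|\vartheta|\le C\mu^{-1}|\supp w|^{1/3}\le C(r/\mu)^{2/3}\le\tfrac1{16}.
\]
Consider $\Theta(t)=\cE_t(w_x)+\vartheta(x(t))$, and let $v=v_{w_x}$. Since $\chi=1$ on the momenta contained in $w_x$, formulas (\ref{h}) and (\ref{field}) give $2\sqrt\alpha\,(h_{j,y},v)=(P^\perp w_x)_j(y)$. Hence
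\[
\dot\Theta=w_x(x(t))\cdot\dot x+(b,v).
\]
By (\ref{norms}), (\ref{range}) and $mD\le K^{-5n}$,
\[
|(b,v)|\le C_\alpha\Big(\frac{mr}\mu\Big)^{1/2}\dot s\le\frac{\dot s}{16KD}.
\]
Together with $|w_x|\le C/\mu$ this gives $|\dot\Theta|\le K^3\dot s/D$. Together with (\ref{signal}) it shows that $\Theta$ increases by at least $\frac78$ along the path. The variation of $\Theta$ on the set where $|\Theta|\ge\frac14$ is therefore at least $\frac38$, and this part of the path has length at least $\frac38DK^{-3}$. On it, $S(x(t),\cE_t)\ge|\cE_t(w_x)|\ge\frac3{16}$, so that $\rho\ge3K^3$ by (\ref{mean}). This proves (\ref{claim}).

Cutting an arbitrary path into successive pieces of this kind and a remainder, we see that its final point $x_{\rm end}$ obeys $|x_{\rm end}-x|\le D+\int\rho\,ds$. Now define
\[
X_e(x,\cE)=\inf\Big\{e\cdot x_{\rm end}+\int\rho\,ds\Big\},
\]
where the infimum runs over all paths from $(x,\cE)$. Then $e\cdot x-D\le X_e\le e\cdot x$. The last property in (\ref{X}) holds because $\rho$ and $ds$ are invariant under joint translations of $x$ and $\cE$.

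The function $\rho(x,\cE+\iota u)$ is continuous in $(x,u)$. So the infimum may be restricted to paths whose increments lie in a countable dense subset of $\R^3\times\h$, and $X_e$ is a Borel function. Paths can be reversed and concatenated, so the values of $X_e$ at the two ends of a path differ by at most $\int\rho\,ds$. In particular $X_e$ is Lipschitz. Differentiating along straight paths in a countable dense set of directions, we find that almost everywhere
\[
|y\cdot\mathcal DX_e+(b,\nabla_\cE X_e)|^2\le\rho^2\Big(|y|^2+\frac1{2m}\|(1+\omega)^{-1/2}b\|^2\Big)
\]
for all $y\in\R^3$ and $b\in\h$. By duality, $|\mathcal DX_e|^2+2m\|(1+\omega)^{1/2}\nabla_\cE X_e\|^2\le\rho^2$. Hence $\Gamma(X_e)\le\rho^2$.
\end{proof}

We decrease $m_0$ so that the constant of Lemma \ref{self} satisfies $C_\alpha m^{-5/7}+2\le m^{-3/4}$ for $m\le m_0$, and we take $c_\alpha=m_0^\gamma$ in (\ref{M}). Then $M\le m^{1-\gamma}$ for all $m$, and $M\le m$ for $m\ge m_0$.

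We turn to the trial function. By density it suffices to prove (\ref{th1}) for $f\in C_0^\infty$. Let $m\le m_0$ and $0<\delta\le1$, and choose a normalized $\Psi\in\mathcal Q$ with $(T\Psi,\Psi)\le E_0+\delta$. Since $H_f\le T$, the bound (\ref{rho}) applies to $\Psi$. Let $X=(X_1,X_2,X_3)$ consist of the functions of Lemma \ref{pos} for the three coordinate directions, and put
\begin{equation}\label{trial}
\varphi_y=f(X-y)\Psi,\qquad y\in\R^3 .
\end{equation}
Translating the potential does not change $E_1$, so
\begin{equation}\label{var}
E_1\|\varphi_y\|^2\le(T\varphi_y,\varphi_y)+(V(x-y)\varphi_y,\varphi_y).
\end{equation}
As in \cite{GLL}, we integrate over $y$. Clearly $\int\|\varphi_y\|^2dy=1$. Further,
\[
\cL\varphi_y=f(X-y)\cL\Psi+\sum_j(\partial_jf)(X-y)\,[\cL,X_j]\Psi .
\]
The cross term in $\int\|\cL\varphi_y\|^2dy$ vanishes, because $\int f\partial_jf=0$. By (\ref{gamma}), (\ref{rho}) and (\ref{X}),
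\[
\int(T\varphi_y,\varphi_y)\,dy\le(T\Psi,\Psi)+\frac3{2m}\|\rho\Psi\|^2\|\nabla f\|^2\le E_0+\delta+\frac{\|\nabla f\|^2}{2M}.
\]
Finally,
\[
\int V(x-y)f(X-y)^2\,dy=\int V(y+x-X)f(y)^2\,dy,
\]
and $|x-X|\le\sqrt3\,m^{-6/7}\le1/M$ if $m_0$ is small. Inserting these relations into (\ref{var}) and letting $\delta\to0$, we obtain (\ref{th1}). For $m>m_0$ the same computation with $X=x$ gives the kinetic term $\|\nabla f\|^2/(2m)$, which suffices since $M\le m$.

To obtain (\ref{hyd}), let $f$ be proportional to $e^{-\kappa|x|}$ with $\kappa=\frac12Z\alpha M$. Then $\|\nabla f\|^2=\kappa^2$ and $\int|x|f^2=3/(2\kappa)$. For $|z|\le1/M\le1/(2\kappa)$, Jensen's inequality gives $\int|x+z|^{-1}f^2\ge\kappa/2$. Hence
\[
\Delta_E\ge-\frac{\kappa^2}{2M}+\frac{Z\alpha\kappa}2=\frac18(Z\alpha)^2M .
\]
Theorem 1 is proved.

\section{Proof of Theorem 2.}

Fix a unit vector $e$. Let $X=X_e$ if $m\le m_0$, and $X=e\cdot x$ otherwise. For $0<\delta\le1$ choose a normalized $\Psi\in\mathcal Q$ in the spectral subspace $|P_{tot}-P|\le\delta$ with
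\[
(T\Psi,\Psi)\le E(P)+2\delta .
\]
This is possible by (\ref{lip}). If $m\le m_0$, the assumption on $P$ and Lemma \ref{self} show that (\ref{rho}) applies to $\Psi$. If $m>m_0$, then $\Gamma(X)=1$. In both cases
\begin{equation}\label{comm}
\|[\cL,X]\Psi\|^2\le m/M .
\end{equation}

We use the trial function (\ref{trial}) with a plane wave as the envelope. The group $e^{iy\cdot P_{tot}}$ maps $\Psi(x,\cE)$ to $\Psi(x+y,\tau_y\cE)$. By the last property in (\ref{X}), the vector $e^{itX}\Psi$ lies in the spectral subspace $|P_{tot}-P-te|\le\delta$. From (\ref{lip}), (\ref{form}) and (\ref{comm}) we get, for all $t\in\R$,
\[
E(P+te)-\delta\le\frac1{2m}\big\|\cL\Psi+it[\cL,X]\Psi\big\|^2\le E(P)+2\delta+v_\delta t+\frac{t^2}{2M}.
\]
The real number $v_\delta=m^{-1}\Re(\cL\Psi,i[\cL,X]\Psi)$ does not depend on $t$ and stays bounded as $\delta\to0$. Passing to a subsequence, we find a number $v$ such that
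\begin{equation}\label{parabola}
E(P+te)\le E(P)+vt+\frac{t^2}{2M}\qquad\text{for all }t\in\R .
\end{equation}
Adding (\ref{parabola}) for $t$ and $-t$ gives (\ref{th2}). If $E$ is differentiable at $P$, then (\ref{parabola}) forces $v=e\cdot\nabla E(P)$. The choice $t=-Mv$ gives $E_0\le E(P)-\frac12Mv^2$, and (\ref{vel}) follows since $e$ is arbitrary. The last assertions of the theorem are the case $P=0$ of (\ref{th2}), since $E(q)=E(-q)$.

\section{Appendix}

Here we prove Lemma \ref{geo}. Several ideas are borrowed. That a curve without long straight runs must be tortuous is the principle of M.~Aizenman and A.~Burchard \cite{AB}. The flatness of a rectifiable curve at most scales goes back to P.~Jones \cite{J}, and thin strips are used to detect curves in noise in \cite{ADH}. The additional difficulty here is that the flux of one part of the curve may be cancelled by other parts. We handle it with a flat norm and a version of the deformation of a current onto a grid, due to H.~Federer and W.~Fleming \cite{FF}.

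All lengths denoted by $\ell$, $\lambda$ or $r$ are integer powers of $2$. Put $G=2^n$ and $L=K^{4n}$. Fix a nonnegative $\psi\in C_0^\infty((-1,1)^3)$ with $\sum_{z\in\Z^3}\psi(x-z)=1$. There is a power of two $C_1\ge1$, depending only on $\psi$, such that every finite sum
\begin{equation}\label{w}
w(x)=\sum_{z\in r\Z^3}v_z\,\psi\Big(\frac{x-z}r\Big),\qquad v_z\in\R^3,\quad|v_z|\le1,
\end{equation}
satisfies $|w|\le1$ and $|\nabla w|,|\curl w|\le C_1/r$. The constants $R_0$ and $K_0$ are chosen after all other absolute constants. Let $\cC$ be a curve as in iii), let $x_*$ be its final point, and write $j(w)=\int_\cC w\cdot dx$.

\medskip
\noindent{\em Step 1. Choice of a region and a scale.}
Let $\Omega=\{|x|<2D\}\setminus\{0,x_*\}$. We call $(U,\ell)$ admissible if $\ell\le L$, if $U$ is a nonempty union of closed dyadic cubes of side $\ell$, and if $\dist(U,\Omega^c)\ge10\ell$. Let $\nu(U,\ell)$ be the number of dyadic cubes with side in $[\ell,D]$ that contain one of these cubes. Define
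\begin{gather*}
F(U,\ell)=\sup\{j(w):\ w\in C_0^\infty,\ \supp w\subset U,\ |w|\le1,\ |\curl w|\le1/\ell\},\\
\kappa=\frac{\ell\nu}F,\qquad\Xi(U,\ell)=\ell^{1/n}F\,(1+\kappa)^{-16/n},
\end{gather*}
with $\Xi=0$ if $F=0$. For each $\ell$ there are finitely many admissible $U$, and $F\le KD$. So $\Xi$ attains its maximum.

To bound the maximum from below, let $e=x_*/D$ and fix $\theta\in C_0^\infty((\frac14,\frac34))$ with $0\le\theta\le1$ and $\int\theta>0$. Consider
\[
w(x)=c\,e\,\theta(e\cdot x/D)\sum_z\psi((x-z)/L),
\]
where $z$ runs over the points of $L\Z^3$ within distance $2L$ of $\cC$. For small $c$ we have $|w|\le1$ and $|\curl w|\le1/L$. The sum equals $1$ on $\cC$, so $j(w)=cD\int\theta$. The cubes of side $L$ that meet $\supp w$ form an admissible set with $\nu\le CKD/L$. Hence $\max\Xi\ge cL^{1/n}D/K$.

From now on $(U,\ell)$ is a maximizer, and $F,\nu,\kappa$ refer to it. Since $\ell\le L$ and $F\le KD$, the last bound implies
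\begin{equation}\label{size}
4K^{-2}D\le F\le KD,\qquad K^n\le\ell\le K^{4n}.
\end{equation}
Let $U^+$ be the union of the dyadic cubes of side $\ell$ that meet $U$. For $\lambda\le\ell/2$ the pair $(U^+,\lambda)$ is admissible, $F(U^+,\lambda)\ge F$, and $\nu(U^+,\lambda)\le C(\ell/\lambda)^3\nu$. Its value of $\kappa$ is thus at most $C(\ell/\lambda)^2\kappa$. By maximality,
\begin{equation}\label{ratio}
F(U^+,\lambda)\le C(\ell/\lambda)^{33/n}F .
\end{equation}

\medskip
\noindent{\em Step 2. Removal of the cancelling parts.}
Put $\lambda_0=\ell/G$ and
\[
U'=\{x:\dist(x,U)<\ell/2\},\qquad U''=\{x:\dist(x,U)\le\ell/4\}.
\]
For $z\in[0,\ell]^3$ consider the nested grids of cubes with vertices in $z+\lambda\Z^3$, $\lambda\le\lambda_0$. For almost every $z$ the curve $\cC$ meets no edge of these grids and has no vertex on a face. Joining the centres of the cubes of side $\lambda$ in the order in which $\cC$ visits them, we obtain a lattice path. Let $j_\lambda(w)$ be the integral of $w$ along it. For a bond $\beta$ let $k_\beta\in\Z$ be the signed number of times it is traversed. Let $N_\lambda=\lambda\sum|k_\beta|$, the sum being over the bonds with midpoint in $U'$.

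Let $k_i(y)$ be the signed number of crossings of $\cC$ through the square of side $\lambda$ with centre $y$ and normal $e_i$. The mean of $N_\lambda$ over $z$ equals $\lambda^{-2}\sum_i\int_{U'}|k_i(y)|\,dy$. For $\theta\in C_0^\infty(U')$ with $|\theta|\le1$ we have
\[
\lambda^{-2}\int\theta(y)k_i(y)\,dy=j(\bar\theta e_i),
\]
where $\bar\theta(x)$ is the mean of $\theta$ over the square centred at $x$. The two derivatives of $\bar\theta$ parallel to the square are bounded by $2/\lambda$. So $|\curl(\bar\theta e_i)|\le3/\lambda$, and $\supp\bar\theta\subset U^+$. Therefore the mean of $N_\lambda$ is at most $9F(U^+,\lambda)$. By (\ref{ratio}), and since $G^{33/n}=2^{33}$, we can fix $z$ so that
\begin{equation}\label{mass}
\sum_{\lambda\le\lambda_0}\frac\lambda{\lambda_0}\,N_\lambda\le C_0F
\end{equation}
with an absolute constant $C_0\ge1$. We write $J=j_{\lambda_0}$ and $\eta=(100C_0C_1)^{-1}$.

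Let $w$ be smooth and supported in $U''$. For the centre $u$ of a cube of side $\lambda<\lambda_0$, let $\hat u$ be the centre of the cube of side $2\lambda$ containing it. The lattice path at scale $2\lambda$ is the image of the one at scale $\lambda$ under $u\mapsto\hat u$, and $w$ vanishes near the ends of $\cC$. Hence $j_\lambda(w)-j_{2\lambda}(w)$ is the sum, over the bonds $\beta=(u,v)$, of $k_\beta$ times the circulation of $w$ around the quadrilateral $u,v,\hat v,\hat u$. This circulation vanishes unless the midpoint of $\beta$ lies in $U'$, and by Stokes' theorem it is at most $C\lambda^2\|\curl w\|_\infty$. As $\lambda\to0$ the lattice paths converge uniformly to $\cC$ with bounded lengths, so $j_\lambda(w)\to j(w)$. Summing over $\lambda$ and using (\ref{mass}), we arrive at
\begin{equation}\label{flat}
|j(w)-J(w)|\le C\lambda_0F\,\|\curl w\|_\infty\qquad\text{if }\supp w\subset U'' .
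\end{equation}

The integers $k_\beta$ at scale $\lambda_0$ form a flow with one source and one sink, both far from $U'$. Such a flow is the sum of a path and of closed loops, which together use each bond $|k_\beta|$ times. Delete the bonds whose midpoint is not in $U'$, and then discard the resulting curves that miss $U''$. We call the remaining curves \emph{strands}. Their total length is at most $C_0F$, and for $\supp w\subset U''$ the number $J(w)$ is the sum of the integrals of $w$ along them. A strand that is not closed has its ends at distance at least $\ell/2-\lambda_0$ from $U$, and so its length is at least $\ell/4$.

Choose $\phi_0$ as in the definition of $F$ with $j(\phi_0)\ge0.99F$. By (\ref{flat}), $J(\phi_0)\ge0.98F$. We have $(y\cdot\nabla)\phi_0=\nabla(y\cdot\phi_0)-y\times\curl\phi_0$, and $J$ vanishes on gradients of functions supported in $U''$. Hence a translation of $\phi_0$ by $|y|\le\eta\ell$ changes $J(\phi_0)$ by at most $\eta C_0F$. Mollifying $\phi_0$ on the scale $\eta\ell$, we get a field $\phi$, supported within $\ell/8$ of $U$, with
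\begin{equation}\label{phi}
|\phi|\le1,\qquad|\nabla\phi|\le C/\ell,\qquad J(\phi)\ge0.9F .
\end{equation}

\medskip
\noindent{\em Step 3. A scale at which the strands are straight.}
There are more than $n/4$ values of $r$ with
\begin{equation}\label{r}
G^{-3/4}\ell\le r\le G^{-1/2}\ell .
\end{equation}
For such an $r$, call a strand \emph{short} if its length is at most $\eta r$, and \emph{long} if its length is at least $nRr$. Short strands are closed. Parametrize each strand by arc length, starting at $0$. Cut every long strand into consecutive arcs of length $Rr$ and a shorter remainder. Call an arc \emph{straight} if it lies within distance $2r$ of its chord. Let $W(r)$ be the total length of everything except the short strands and the straight arcs.

A given strand is neither short nor long for at most $1+\log_2(nR/\eta)$ values of $r$. For each $r$ the remainders have total length at most $C_0F/n$. To estimate the arcs that are not straight, let $\mathbf t$ be the unit tangent of a strand, extended by zero to $\R$, and let $\mathbf t_\lambda$ be its average over the dyadic intervals of length $\lambda$. The arc with parameter interval $I$ lies within $r+\int_I|\mathbf t_r-\mathbf t_{Rr}|$ of its chord. If it is not straight, the Schwarz inequality gives
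\[
|I|\le R^2\int_I|\mathbf t_r-\mathbf t_{Rr}|^2 .
\]
The functions $\mathbf t_\lambda-\mathbf t_{2\lambda}$ are mutually orthogonal, so $\sum_r\|\mathbf t_r-\mathbf t_{Rr}\|^2\le\|\mathbf t\|^2\log_2R$, and $\|\mathbf t\|^2$ is the length of the strand. Altogether $\sum_rW(r)\le CFR^2\log R$. Since $n=R^3$, we can fix an $r$ in (\ref{r}) with
\begin{equation}\label{waste}
W(r)\le F/100 .
\end{equation}
Let $\mu$ be the power of $2$ with $F/4<\mu\le F/2$. By (\ref{size}) and (\ref{r}), the pair $r,\mu$ satisfies (\ref{range}).

\medskip
\noindent{\em Step 4. The test field.}
Fix a finite $\eta$-net of the closed unit ball of $\R^3$ which contains $0$. A \emph{stick} is an oriented segment of length at most $2Rr$ with ends in $r\Z^3$, together with a label from the net. Enumerate the sticks once and for all. To a finite set of sticks we associate the field (\ref{w}) in which $v_z$ is the label of the first stick of the set that comes within $5r$ of $z$, and $v_z=0$ if there is none.

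To each straight arc assign a stick as follows. Its ends are points of $r\Z^3$ nearest to the ends of the arc. Its label is a point of the net nearest to the value of $\phi$ at the initial point of the arc. The arc and its stick lie in the $3r$-neighbourhoods of each other. Let $w$ be the field associated with these sticks. It is supported within $10r$ of the straight arcs. It is also supported within $3Rr$ of $\supp\phi$, and hence in $U''$.

If $x$ lies on a straight arc and $\psi((x-z)/r)\ne0$, then $z$ is within $5r$ of a stick. So $v_z$ differs by at most $\eta$ from a value of $\phi$ at distance at most $3Rr$ from $x$. By (\ref{phi}) and (\ref{r}) it follows that $|w-\phi|\le2\eta$ on the straight arcs. Along a short strand of length $s$, which is closed, the integral of $w-\phi$ is at most $s^2\|\nabla(w-\phi)\|_\infty\le2C_1\eta s$ in absolute value. Together with (\ref{waste}) this gives
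\[
|J(w)-J(\phi)|\le2C_1\eta\,C_0F+2W(r)\le0.04F .
\]
By (\ref{flat}) and (\ref{r}), $|j(w)-J(w)|\le CG^{-1/4}F$. Therefore
\begin{equation}\label{detect}
j(w)\ge F/2\ge\mu .
\end{equation}

\medskip
\noindent{\em Step 5. Counting.}
It remains to show that $w$ belongs to a small set which does not depend on $\cC$. Let $\nu_\lambda$ be the number of dyadic cubes with side in $[\lambda,D]$ that come within $10r$ of a long strand. Those of side at least $\ell$ touch a cube of the same size counted in $\nu$, so there are at most $27\nu$ of them. A curve of length $s$ comes within $10r$ of at most $C(1+s/\lambda')$ dyadic cubes of a given side $\lambda'\ge r$. There are at most $C_0F/(nRr)$ long strands, and at most $n$ scales between $r$ and $\ell$. Hence
\begin{equation}\label{tree}
\nu_\lambda\le C(\nu+F/\lambda)\qquad\text{for }r\le\lambda\le Rr .
\end{equation}

To bound $\nu$ we use the maximality of $\Xi$ a second time. Let $\ell_1=r/C_1$, and let $U_1$ be the union of the dyadic cubes of side $\ell_1$ that meet $\supp w$. The pair $(U_1,\ell_1)$ is admissible. We have $\ell_1\ge\ell/G$, so $\ell_1^{1/n}\ge\frac12\ell^{1/n}$, and $F(U_1,\ell_1)\ge F/2$ by (\ref{detect}). By (\ref{tree}) and (\ref{r}), its value $\kappa_1$ of $\kappa$ is at most $C(1+G^{-1/2}\kappa)$. The inequality $\Xi(U_1,\ell_1)\le\Xi(U,\ell)$ now gives
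\[
1+\kappa\le4^{n/16}(1+\kappa_1)\le CG^{1/8}+CG^{-3/8}\kappa .
\]
Thus $\kappa\le CG^{1/8}$, and
\[
\nu=\frac{\kappa F}\ell\le CG^{-3/8}\frac Fr\le\frac F{Rr}.
\]
By (\ref{tree}), both $\nu_{Rr}$ and the number of straight arcs are at most $N=\lceil C_2\mu/(Rr)\rceil$, with an absolute constant $C_2$. Note that $\mu\ge Rr$ by (\ref{range}).

We define $\cW_{r,\mu}$ as the set of fields associated with those sets of at most $N$ sticks which have the following two properties: the initial points lie in $\{|x|\le2D\}$, and at most $N$ dyadic cubes with side in $[Rr,D]$ contain an initial point. This definition does not involve $\cC$. The field of Step 4 belongs to $\cW_{r,\mu}$, so (\ref{detect}) proves iii). Each stick contributes a volume of at most $CRr^3$ to the support, which proves ii).

Finally, the cubes that contain an initial point form a forest with at most $N$ vertices. It has a bounded number of possible roots, and each vertex has eight possible children. So there are at most $C\cdot256^N$ such forests. For a given forest, at most $CNR^6$ sticks start in its cubes of side $Rr$, and there are at most $(CR^6)^N$ ways to select $N$ or fewer of them. Hence $\log\#\cW_{r,\mu}\le CN\log R$, which is i). Lemma \ref{geo} is proved.

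\begin{thebibliography}{CVV}

\bibitem[AB]{AB} M.~Aizenman, A.~Burchard, \emph{H\"older regularity and dimension bounds for random curves}, Duke Math. J. \textbf{99} (1999), 419--453.

\bibitem[ADH]{ADH} E.~Arias-Castro, D.~L.~Donoho, X.~Huo, \emph{Adaptive multiscale detection of filamentary structures in a background of uniform random points}, Ann. Statist. \textbf{34} (2006), 326--349.

\bibitem[B]{B} V.~I.~Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem[Ch]{Ch} T.~Chen, \emph{Infrared renormalization in non-relativistic QED and scaling criticality}, J. Funct. Anal. \textbf{254} (2008), 2555--2647.

\bibitem[CVV]{CVV} T.~Chen, V.~Vougalter, S.~A.~Vugalter, \emph{The increase of binding energy and enhanced binding in non-relativistic QED}, J. Math. Phys. \textbf{44} (2003), 1961--1970.

\bibitem[ES]{ES} O.~Enchev, D.~W.~Stroock, \emph{Rademacher's theorem for Wiener functionals}, Ann. Probab. \textbf{21} (1993), 25--33.

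\bibitem[FF]{FF} H.~Federer, W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem[F1]{F1} S.~Futakuchi, \emph{The sharp leading asymptotics of the self-energy of the spinless Pauli-Fierz model}, arXiv:2610.34122.

\bibitem[F2]{F2} S.~Futakuchi, \emph{The effective mass of the Pauli-Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization}, arXiv:2610.34125.

\bibitem[GLL]{GLL} M.~Griesemer, E.~H.~Lieb, M.~Loss, \emph{Ground states in non-relativistic quantum electrodynamics}, Invent. Math. \textbf{145} (2001), 557--595.

\bibitem[HaS]{HaS} C.~Hainzl, R.~Seiringer, \emph{Mass renormalization and energy level shift in non-relativistic QED}, Adv. Theor. Math. Phys. \textbf{6} (2002), 847--871.

\bibitem[HI]{HI} F.~Hiroshima, K.~R.~Ito, \emph{Mass renormalization in non-relativistic quantum electrodynamics with spin $1/2$}, Rev. Math. Phys. \textbf{19} (2007), 405--454.

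\bibitem[HS]{HS} F.~Hiroshima, H.~Spohn, \emph{Mass renormalization in nonrelativistic quantum electrodynamics}, J. Math. Phys. \textbf{46} (2005), 042302.

\bibitem[J]{J} P.~W.~Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[KM]{KM} M.~K\"onenberg, O.~Matte, \emph{On enhanced binding and related effects in the non- and semi-relativistic Pauli-Fierz models}, Commun. Math. Phys. \textbf{323} (2013), 635--661.

\bibitem[LL1]{LL1} E.~H.~Lieb, M.~Loss, \emph{Self-energy of electrons in non-perturbative QED}, in: Differential Equations and Mathematical Physics (Birmingham, AL, 1999), Amer. Math. Soc., 2000.

\bibitem[LL2]{LL2} E.~H.~Lieb, M.~Loss, \emph{A bound on binding energies and mass renormalization in models of quantum electrodynamics}, J. Stat. Phys. \textbf{108} (2002), 1057--1069.

\bibitem[LS]{LS} E.~H.~Lieb, R.~Seiringer, \emph{Divergence of the effective mass of a polaron in the strong coupling limit}, J. Stat. Phys. \textbf{180} (2020), 23--33.

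\bibitem[S]{S} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
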